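\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\tb}{\operatorname{tb}}
\newcommand{\mtb}{\operatorname{mtb}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Int}{\operatorname{int}}

\begin{document}

\title[Additivity of the maximal Thurston--Bennequin invariant]{A short proof of the additivity of the maximal Thurston--Bennequin invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Torisu and Etnyre--Honda for the maximal Thurston--Bennequin invariant of a connected sum. It rests on Bennequin's inequality and a general position theorem for flows on the sphere. It needs no convex surface theory and no classification of contact structures or Legendrian knots.
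\end{abstract}

\maketitle

\section{Introduction}

Put $\alpha=dz-y\,dx$, so that $\xi_0=\ker\alpha$ is the {\it standard contact structure} on $\R^3$. A smooth curve is {\it Legendrian} if $\alpha$ vanishes on its tangent vectors. A Legendrian knot $K$ has {\it Thurston--Bennequin invariant} $\tb(K)=\lk(K,K+t\partial_z)$, where $t>0$ is small. We write $\mtb(k)$ for the maximum of $\tb$ over the Legendrian knots of an oriented knot type $k$. Bennequin's inequality \cite{Be} gives $\tb(K)\le 2g(K)-1$, where $g$ is the genus. Thus the maximum exists, and {\it no Legendrian unknot has $\tb=0$}.

The purpose of this note is to simplify the proof of the following theorem of Torisu \cite{To} and Etnyre--Honda \cite{EH}.

\begin{theorem}\label{main}
Any two knot types $k_1,k_2$ in $\R^3$ satisfy
\[
\mtb(k_1\sharp k_2)=\mtb(k_1)+\mtb(k_2)+1 .
\]
\end{theorem}

The hard direction is $\le$. We join the two points where a composite Legendrian knot meets a generic decomposing sphere by a Legendrian arc on that sphere. This arc closes up both summands at once, and the inequality follows from bilinearity of the linking number.

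\begin{remark}
The earlier proofs first bring a surface into a normal form by convex surface theory. Torisu then uses a uniqueness theorem for tight solid tori and the Eliashberg--Fraser classification of Legendrian unknots. Etnyre and Honda, who prove a much stronger structure theorem, cut along a sphere and glue in standard balls. They rely on Colin's theorem on tight connected sums, and on Eliashberg's uniqueness theorem \cite{El} to recognize the resulting contact spheres. The formula can also be deduced from two substantial results on the arc index, due to Cromwell \cite{Cr} and Dynnikov--Prasolov \cite{DP}. None of these results is used here.

Several of our ingredients are borrowed. Section 2 is the usual construction, as in \cite{To,EH}. The trees in Lemma \ref{tree} come from the work of Giroux \cite{Gi} and Eliashberg \cite{El}, and we include a direct proof. Legendrian paths on spheres are also studied in \cite{BBC}, without regard to the signs of singular points. The pairing in Section 3 is the Seifert form of the ribbon of a Legendrian graph (compare \cite{BI}). What appears to be new is that these tools give the theorem with no normalizing, cutting or gluing.
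\end{remark}

\section{Fronts}

The {\it front} of a Legendrian knot is its image in the $xz$-plane. A generic front has cusps and crossings but no vertical tangents. It determines the knot by $y=dz/dx$, and $\tb$ is its writhe minus half its number of cusps \cite[Chapter 3]{Ge}.

We shall use the rotation $\rho(x,y,z)=(x,-y,-z)$ twice. It sends $\alpha$ to $-\alpha$, preserves knot types and $\tb$, and turns fronts upside down.

\begin{proposition}\label{easy}
$\mtb(k_1\sharp k_2)\ge\mtb(k_1)+\mtb(k_2)+1$.
\end{proposition}

\begin{proof}
Take generic fronts realizing $\mtb(k_1)$ and $\mtb(k_2)$. After applying $\rho$ to one of them if necessary, a rightmost cusp of the first and a leftmost cusp of the second are traversed in opposite vertical directions. Translate the fronts so that these cusps face each other across a vertical line. Cut off the two tips, and join upper branch to upper branch and lower to lower. This gives a front of $k_1\sharp k_2$ with the same crossings and two fewer cusps.
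\end{proof}

\section{Preliminaries on Legendrian graphs and spheres}

By a {\it Legendrian graph} we mean a finite graph $\Gamma$, topologically embedded in $\R^3$, such that
\begin{itemize}
\item its open edges are smooth Legendrian arcs of finite length;
\item near each point $w\in\Gamma$, it lies in a smooth surface tangent to $\xi_0$ at $w$.
\end{itemize}
The second condition is automatic away from the vertices. An edge is allowed to spiral into a vertex. A {\it cycle} is an oriented simple closed curve in $\Gamma$.

Let $v$ be a smooth vector field on $\R^3$ with $\alpha(v)>0$. It is transverse to the local surfaces above. By compactness, $\Gamma+tv=\{w+tv(w):w\in\Gamma\}$ misses $\Gamma$ for all small $t\ne0$, and this holds uniformly for the convex combinations of $v$ and $\partial_z$. Hence
\[
\langle A,C\rangle=\lk(A,C+tv)\qquad(t>0\text{ small})
\]
is a bilinear form on $H_1(\Gamma)$ that does not depend on $v$. For a cycle $L$ we put $\tb(L)=\langle L,L\rangle$. The first lemma says that vertices do no harm.

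\begin{lemma}\label{smooth}
For every cycle $L$ of a Legendrian graph, there is a smooth Legendrian knot with the same knot type and the same $\tb$.
\end{lemma}

\begin{proof}
We remove the vertices one at a time. Near a vertex $w$, the curve $L$ lies in a surface that $\pi(x,y,z)=(x,y)$ embeds in the plane. By the Schoenflies theorem, $w$ is interior to a small box $D\times I$, with $D$ a disc, that meets $L$ in a single arc $\beta\subset D\times\Int I$. This arc contains no other vertex, and $\pi$ embeds it properly in $D$.

Take a tiny round disc centred at $\pi(w)$. Replace the part of $\pi(\beta)$ between its first and last points in this disc by a chord, and round the two corners. The result is a smooth embedded arc. Since $\beta$ has finite length, the change in $\int y\,dx$ tends to $0$ with the radius. Cancel this change by a small bump on a fixed smooth part of $\pi(\beta)$. Integrating $dz=y\,dx$ now lifts the new arc to a smooth Legendrian arc $\beta'\subset D\times\Int I$ that agrees with $\beta$ near its ends.

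By the Schoenflies theorem again, an isotopy of the box, fixed on its boundary, carries $\beta$ to $\beta'$ through arcs on which $\pi$ is injective. During this isotopy the knot stays disjoint from its translate by a fixed small $t\partial_z$. So neither the knot type nor $\tb$ changes.
\end{proof}

Now let $B\subset\R^3$ be a smooth closed ball with boundary $S$ and outward normal $n$. A point of $S$ is {\it singular} if $S$ is tangent to $\xi_0$ there. It is then {\it positive} or {\it negative} according to the sign of $\alpha(n)$.

\begin{lemma}\label{zero}
Let $A$ and $C$ be cycles of a Legendrian graph. If $A\subset B$, and $C$ avoids both $\Int B$ and the negative points of $S$, then $\langle A,C\rangle=0$.
\end{lemma}

\begin{proof}
At a point of $C\cap S$, the linear forms $\alpha$ and $u\mapsto u\cdot n$ are not negative multiples of each other, so some vector makes both positive. A partition of unity gives a field $v$ with $\alpha(v)>0$ everywhere and $v\cdot n>0$ on $C\cap S$. For small $t>0$ the curve $C+tv$ misses $B$, and $A$ is contractible in $B$.
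\end{proof}

Choose an area form $\omega$ inducing the boundary orientation of $S$, and define the {\it characteristic vector field} $X$ by $\iota_X\omega=\alpha|_S$. Its nonconstant orbits are Legendrian, and its zeros are the singular points. We have $(\operatorname{div}X)\,\omega=d\alpha|_S$ and $\alpha\wedge d\alpha>0$, so at a zero $\operatorname{div}X$ has the sign of $\alpha(n)$. Thus hyperbolic sources are positive and hyperbolic sinks are negative.

We quote one general position statement. It holds for closed oriented surfaces in any cooriented contact $3$-manifold, tight or not, and is a consequence of Peixoto's density theorem \cite{Pe} and Gray stability. See \cite{Gi} or \cite[Section 4.6]{Ge}.

\begin{theorem}\label{generic}
After an arbitrarily $C^\infty$-small isotopy of $S$, the field $X$ is Morse--Smale. In particular, its zeros are finitely many hyperbolic sources, sinks and saddles; no nonconstant orbit has saddles at both ends; and every orbit tends, in each time direction, to a zero or a closed orbit.
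\end{theorem}

Assume that $X$ is Morse--Smale. Let $G_+$ be the union of the sources and the stable manifolds of the positive saddles. Let $G_-$ be the union of the sinks and the unstable manifolds of the negative saddles. An orbit that tends to a zero does so exponentially. Hence any compact set made of finitely many zeros and orbit segments, possibly of infinite duration, is a Legendrian graph.

\begin{lemma}\label{tree}
The sets $G_+$ and $G_-$ are trees. Any two distinct points of $S\setminus G_-$ are joined by an embedded arc in $S$ made of finitely many orbit segments and positive singular points.
\end{lemma}

\begin{proof}
Every cycle $L\subset S$ of a Legendrian graph passes through a negative point. Otherwise $\tb(L)=0$ by Lemma \ref{zero}. As $L$ is unknotted, Lemma \ref{smooth} would then contradict Bennequin's inequality. Applying $\rho$, which exchanges the signs of singular points, we see that $L$ also passes through a positive point.

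In particular $X$ has no closed orbit. So $G_+$ is a Legendrian graph with a vertex for each source and an edge for each positive saddle. It contains no negative point, and is therefore a forest. Likewise $G_-$ is a forest. Both are nonempty, because a regular point lying on no separatrix flows from a source to a sink. By the Poincar\'e--Hopf theorem, their total number of components is
\[
\chi(G_+)+\chi(G_-)=\#\text{sources}+\#\text{sinks}-\#\text{saddles}=\chi(S)=2 .
\]
Hence each is connected.

The backward orbit of a point outside $G_-$ tends to a source or a positive saddle, and so to a point of $G_+$. The union of $G_+$ and the backward orbits of the two given points is thus a connected graph without negative points. It contains the required arc.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $K$ be any Legendrian knot of type $k_1\sharp k_2$. In view of Proposition \ref{easy}, we must show that $\tb(K)\le\mtb(k_1)+\mtb(k_2)+1$.

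By the definition of connected sum, there is a smooth ball $B$ whose boundary $S$ meets $K$ transversely in two points $p,q$, with the following property. For any embedded arc $\gamma\subset S$ from $p$ to $q$, the knots
\[
K_1=(K\cap B)\cup\gamma,\qquad K_2=(K\setminus\Int B)\cup\gamma ,
\]
oriented by $K$, have types $k_1$ and $k_2$. Small perturbations of $S$ and $K$ preserve this property. By Theorem \ref{generic}, we may assume that $X$ is Morse--Smale.

We may also assume that $K$ misses $G_-$. Indeed, the maps
\[
(x,y,z)\mapsto(x+a,\;y+b,\;z+bx+c)
\]
preserve $\alpha$ and $\tb$, and act simply transitively on $\R^3$. Since $K$ and $G_-$ have dimension at most one, almost every small $(a,b,c)$ moves $K$ off $G_-$.

Take $\gamma$ to be the arc from $p$ to $q$ given by Lemma \ref{tree}. At $p$ and $q$, the curves $K$ and $\gamma$ are smooth and their tangents span $\xi_0$. So $K\cup\gamma$ is a Legendrian graph, and $K=K_1+K_2$ in its first homology. By bilinearity,
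\begin{equation}\label{sum}
\tb(K)=\tb(K_1)+\tb(K_2)+\langle K_1,K_2\rangle+\langle K_2,K_1\rangle .
\end{equation}
Lemma \ref{smooth} gives $\tb(K_i)\le\mtb(k_i)$, and Lemma \ref{zero} gives $\langle K_1,K_2\rangle=0$.

It remains to bound the last term. For small $t>0$,
\[
\langle K_2,K_1\rangle-\langle K_1,K_2\rangle
=\lk(K_1,K_2-t\partial_z)-\lk(K_1,K_2+t\partial_z).
\]
Up to sign, this is the intersection number of $K_1$ with the embedded annulus $F=\bigcup_{|s|\le t}(K_2+s\partial_z)$. Locally $F$ is the product of a plane arc and a vertical interval, so it is locally flat. The knot $K_1$ meets $F$ only along the arc $\gamma$. Push this arc off $F$ to the side from which $K_1$ arrives. Then $K_1$ crosses $F$ at most once, at the other end of the arc. Therefore $\langle K_2,K_1\rangle\le1$, and \eqref{sum} yields
\[
\tb(K)\le\mtb(k_1)+\mtb(k_2)+1 . \qed
\]

\begin{thebibliography}{99}

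\bibitem{BI} S. Baader and M. Ishikawa, {\it Legendrian graphs and quasipositive diagrams}, Ann. Fac. Sci. Toulouse Math. (6) {\bf 18} (2009), 285--305.

\bibitem{BBC} D. Barilari, U. Boscain and D. Cannarsa, {\it On the induced geometry on surfaces in 3D contact sub-Riemannian manifolds}, ESAIM Control Optim. Calc. Var. {\bf 28} (2022), Paper 9.

\bibitem{Be} D. Bennequin, {\it Entrelacements et \'equations de Pfaff}, Ast\'erisque {\bf 107--108} (1983), 87--161.

\bibitem{Cr} P. R. Cromwell, {\it Embedding knots and links in an open book I: Basic properties}, Topology Appl. {\bf 64} (1995), 37--58.

\bibitem{DP} I. Dynnikov and M. Prasolov, {\it Bypasses for rectangular diagrams. A proof of the Jones conjecture and related questions}, Trans. Moscow Math. Soc. {\bf 74} (2013), 97--144.

\bibitem{El} Y. Eliashberg, {\it Contact $3$-manifolds twenty years since J. Martinet's work}, Ann. Inst. Fourier {\bf 42} (1992), 165--192.

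\bibitem{EH} J. B. Etnyre and K. Honda, {\it On connected sums and Legendrian knots}, Adv. Math. {\bf 179} (2003), 59--74; arXiv:math/0205310.

\bibitem{Ge} H. Geiges, {\it An Introduction to Contact Topology}, Cambridge Stud. Adv. Math. 109, Cambridge University Press, 2008.

\bibitem{Gi} E. Giroux, {\it Convexit\'e en topologie de contact}, Comment. Math. Helv. {\bf 66} (1991), 637--677.

\bibitem{Pe} M. M. Peixoto, {\it Structural stability on two-dimensional manifolds}, Topology {\bf 1} (1962), 101--120.

\bibitem{To} I. Torisu, {\it On the additivity of the Thurston--Bennequin invariant of Legendrian knots}, Pacific J. Math. {\bf 210} (2003), 359--365; arXiv:math/0103023.

\end{thebibliography}

\end{document}
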